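\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\wP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cW}{\mathcal W}
\newcommand{\B}[1]{B^{#1}_{\tau,\tau}}
\newcommand{\Bo}[1]{\mathring B^{#1}_{\tau,\tau}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\allowdisplaybreaks

\begin{document}

\title{A Besov Shift Theorem for\\ Stochastic Partial Differential Equations\\ on Lipschitz Domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study linear parabolic equations with additive noise on bounded Lipschitz domains $\cO\subset\R^d$ in the scale $B^\alpha_{\tau,\tau}(\cO)$, $1/\tau=\alpha/d+1/p$, $p\ge2$, which governs nonlinear approximation in $L_p(\cO)$. The solution lies in $B^\alpha_{\tau,\tau}$ if, and only if, the noise lies in $B^{\alpha-1}_{\tau,\tau}$. This holds almost surely for Wiener noise, and with mean-square norms of the wavelet coefficients for predictable noise. The range is $\alpha<\frac d{d-1}(1+\frac1p)$, $(d-3)\alpha\le 3d/p$, and neither inequality can be relaxed. In particular, $\alpha$ is not limited by the Sobolev smoothness of the noise. The proof rests on a matrix estimate for the Dirichlet heat semigroup in a wavelet frame.
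\end{abstract}

\section{Introduction}

This paper determines which noise terms produce a prescribed spatial Besov regularity of the solution of a linear stochastic partial differential equation (SPDE) on a Lipschitz domain. The question comes from the analysis of adaptive numerical methods. Sufficient conditions were first given by \textsc{Cioica, Dahlke, Kinzel, Lindner, Raasch, Ritter, Schilling} \cite{C+}.

Let $\cO\subset\R^d$, $d\ge2$, be a bounded Lipschitz domain, and let $A=\sum_{i,l}a^{il}\partial_i\partial_l$ with a constant, symmetric, positive definite matrix $(a^{il})$. Let $w^\kappa$, $\kappa\in\mathbb N$, be independent Brownian motions with respect to a normal filtration $(\mathcal F_t)$ on $(\Omega,\mathcal F,\wP)$, and write $\Omega_T=\Omega\times[0,T]$. The equation is
\begin{equation}\label{eq}
du=Au\,dt+\sum_{\kappa=1}^\infty g^\kappa\,dw^\kappa_t\quad\text{in }\cO,\qquad u|_{\partial\cO}=0,\qquad u(0)=u_0 .
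\end{equation}
Best $N$-term wavelet approximation of a function converges in $L_p(\cO)$, $1<p<\infty$, at the rate $N^{-\alpha/d}$ if the function belongs to
\begin{equation}\label{scale}
\B\alpha(\cO),\qquad \frac1\tau=\frac\alpha d+\frac1p,\qquad\alpha>0 .
\end{equation}
Uniform methods need $\alpha$ derivatives in $L_p(\cO)$ for the same rate. For $\tau<1$ the spaces \eqref{scale} are only quasi-Banach spaces.

The main theorem of \cite{C+} starts from data in weighted $L_p$-Sobolev spaces, $g\in\mathbb H^{\gamma-1}_{p,\theta}(\ell_2)$ and $u_0\in U^\gamma_{p,\theta}$ (see Section \ref{secSPDE}), with $p\ge2$, $\gamma\in\mathbb N$ and $\theta$ in a certain interval. If, in addition, $u\in L_p(\Omega_T;B^s_{p,p}(\cO))$ for some $0<s\le\gamma\wedge(1+\frac{d-\theta}p)$, it gives
\[
u\in L_\tau(\Omega_T;\B\alpha(\cO))\qquad\text{for}\quad \alpha<\gamma\wedge\frac{sd}{d-1}.
\]
Because of the bound $\alpha<\gamma$, nothing is gained over Sobolev smoothness in the interior of $\cO$. No enlargement of the range of weights can change this. In particular, the theorem cannot exploit a sparse wavelet expansion of the noise, although such noise is one of the examples in \cite{C+}.

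We replace the hypotheses on the data by a necessary and sufficient condition, and we find the exact range in which this is possible on all Lipschitz domains:
\begin{equation}\label{R}
\alpha<\frac d{d-1}\Big(1+\frac1p\Big)\qquad\text{and}\qquad (d-3)\,\alpha\le\frac{3d}p .
\end{equation}
In the simplest case $u_0=0$ and $M_t=\sum_\kappa g^\kappa w^\kappa_t$ is a Wiener process. Then, under \eqref{R},
\[
u\in L_\tau(\Omega_T;\B\alpha(\cO))\quad\Longleftrightarrow\quad M_T\in\B{\alpha-1}(\cO)\ \text{ almost surely}.
\]
Theorem \ref{main} gives estimates in both directions for predictable $g$. The first inequality in \eqref{R} is necessary on every Lipschitz domain. The second one matters only if $d\ge4$ and $p>2d/(d-3)$, and it is necessary on some domains. Example \ref{exSparse} contains a noise in the plane for which weighted $L_2$-Sobolev estimates give at most $\alpha<7/6$, whereas we obtain all $\alpha<3$.

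The result of \cite{C+} has been developed in several ways. Its interval for $\theta$, as stated in the preprint of 2010, came from a theorem that \textsc{Kim} \cite{Kim} later corrected to a smaller range. \textsc{Cioica, Kim, Lee, Lindner} \cite{CKLL} proved that $H^\gamma_{p,d-\delta p}(\cO)$ embeds into \eqref{scale} for $\alpha<\gamma\wedge\delta d/(d-1)$. This removes the additional hypothesis on $u$ and leads to H\"older continuity in time. Sharp weights on polygons were found by \textsc{Cioica-Licht, Kim, Lee} \cite{CKL}. The Besov regularity derived from such weighted estimates is always subject to $\alpha<\gamma$. A gain of one full derivative is known for integrability exponents of at least two: see \textsc{van Neerven, Veraar, Weis} \cite{NVW}, and \textsc{Chang, Lee, Yang} \cite{CLY} for Besov spaces on Lipschitz domains. These results do not reach \eqref{scale} for $p=2$, where $\tau<2$. Closest to our point of view is \textsc{Cioica-Licht, Cox, Veraar} \cite{CCV}. They construct stochastic integrals in quasi-Banach spaces and treat the stochastic heat equation with data in vector-valued Besov spaces, but on $\R^d$. For the Poisson equation, shift theorems on Lipschitz domains are due to \textsc{Jerison, Kenig} \cite{JK} and, in a region of quasi-Banach indices, to \textsc{Mayboroda} \cite{May}. The first bound in \eqref{R} is familiar from that equation; see \textsc{Dahlke, DeVore} \cite{DD} and \textsc{Cioica-Licht, Weimar} \cite{CW}.

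Our proof uses only scalar stochastic integrals. We dominate the wavelet matrix of the Dirichlet semigroup by one bounded nonnegative matrix, multiplied by explicit functions of time (Proposition \ref{matrix}). Several ingredients are borrowed. Wavelets are sorted by their distance to the boundary as in \cite{DD,C+}, and localized to Whitney cubes as in the refined localization spaces of \textsc{Triebel} \cite{Tri08}. The interior estimates are of the almost diagonal type of \textsc{Frazier, Jawerth} \cite{FJ}. At the boundary we use the translation argument of \textsc{Savar\'e} \cite{Sav} and the well-known bound of the heat kernel by survival probabilities, cf.\ \textsc{Varopoulos} \cite{Var}.

Since no smoothness is lost, the estimate extends to equations with lower order terms, multiplicative noise and small gradient noise; see Appendix \ref{AppB}. Variable leading coefficients and large gradient noise are not treated.

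Section 2 provides the function spaces, the notion of solution and two boundary estimates. Section 3 contains the main theorem, its proof, its consequences and the examples. Appendix \ref{AppA} shows that our solutions agree with those of \cite{C+}.

\section{Preliminaries}

\subsection{Notation}

We write $\rho(x)=\operatorname{dist}(x,\partial\cO)$, and $D^lf$ for the derivatives of order $l$. The space $H^{-1}$ is the dual of $H^1_0=H^1_0(\cO)$. Processes are predictable and initial values are $\mathcal F_0$-measurable. The $\ell_2$-norm is also denoted by $|\cdot|$. For $\tau\in(0,\infty)$ we define $\tau'\in(1,\infty]$ and $s_\tau$ by
\[
1/\tau'=(1-1/\tau)_+,\qquad s_\tau=d(1/\tau-1)_+=d/\tau+d/\tau'-d .
\]
The positive constants $c,C$ and those implicit in $\lesssim$ and $\approx$ may depend on $\cO$, $A$, $T$, the wavelets and the exponents. They never depend on levels, indices or data.

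\subsection{Besov spaces and wavelet frames}

Fix orthonormal, compactly supported tensor product wavelets of class $C^{r+1}$ which are orthogonal to polynomials of degree less than $r$. The integer $r$ is taken large in terms of $d,\alpha,\tau$. Let $\psi_\lambda$, $\lambda\in\Lambda$, be those members of the basis of $L_2(\R^d)$ whose supports meet $\cO$. The level of $\psi_\lambda$ is $|\lambda|\ge0$, and scaling functions have level $0$.

For a Banach space $X$ and any index set with $\lesssim2^{jd}$ indices on each level $j\ge0$, put
\[
\|(f_\lambda)\|_{b^s_\tau(X)}^\tau=\sum_\lambda 2^{|\lambda|(s+d/2-d/\tau)\tau}\|f_\lambda\|_X^\tau .
\]
We omit $X$ if $X=\R$. If $\alpha,\tau$ are as in \eqref{scale} with $p\in[2,\infty]$, then
\begin{equation}\label{emb}
b^{s+\alpha}_\tau(X)\subset b^s_2(X).
\end{equation}
This follows from $\ell_\tau\subset\ell_2$ if $\tau\le2$, and from H\"older's inequality on each level if $\tau>2$.

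\begin{definition}
The space $\B s(\cO;X)$ consists of the $X$-valued distributions $f=\sum_{\lambda\in\Lambda}f_\lambda\psi_\lambda|_\cO$ with $(f_\lambda)\in b^s_\tau(X)$. Its quasi-norm is the infimum of $\|(f_\lambda)\|_{b^s_\tau(X)}$ over all such representations.
\end{definition}

For $X=\R$ this is the usual Besov space defined by restriction \cite[Theorem 1.64]{Tri06}. If $s>s_\tau$, it is also the space defined by differences \cite{Dis}. Minkowski's inequality gives
\begin{equation}\label{mink}
\|f\|_{L_q(\Omega_T;\B s(\cO))}\lesssim\|f\|_{\B s(\cO;L_q(\Omega_T))},\qquad q\ge\tau\vee1 .
\end{equation}

\textsc{Rychkov} \cite{Ryc} constructed a single linear extension operator $\mathcal E$ that is bounded from $\B s(\cO)$ to $\B s(\R^d)$ for all $s\in\R$ and $\tau>0$. Set $c_\lambda(f)=\la\mathcal Ef,\psi_\lambda\ra$. These functionals are bounded on $B^{-2}_{2,2}(\cO)$, and $f=\sum_\lambda c_\lambda(f)\psi_\lambda$ on $\cO$. If $X$ is a Hilbert space, then
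\begin{equation}\label{ry}
\|f\|_{\B s(\cO;X)}\approx\|(c_\lambda(f))\|_{b^s_\tau(X)},\qquad
\|Af\|_{\B{s-2}(\cO;X)}\lesssim\|f\|_{\B s(\cO;X)} .
\end{equation}
Indeed, this is clear for $X=\R$. Linear inequalities between weighted $\ell_\tau$- or $L_\tau$-norms carry over to Hilbert space values by Gaussian randomization: if $(e_i)$ is an orthonormal basis and the $\xi_i$ are independent standard Gaussians, then $\E|\sum_i\xi_i\la x,e_i\ra|^\tau=C\|x\|^\tau$.

Next we construct a frame adapted to $\cO$. Let $\cW$ be the family of maximal dyadic cubes $W$ of side at most $1$ with $6W\subset\cO$. Denote the centre of $W$ by $x_W$ and its side by $h_W=2^{-m_W}$, and let $\cW_m=\{W:m_W=m\}$. Then $\rho\approx h_W$ on $4W$, and the cubes $4W$ have bounded overlap. As $\cO$ is Lipschitz,
\begin{equation}\label{count}
\text{a ball of radius $C2^{-n}$ meets $\lesssim2^{(m-n)(d-1)}$ cubes of $\cW_m$,}\qquad m\ge n .
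\end{equation}
Choose $0\le\chi_W\in C_0^\infty(2W)$ with $\sum_W\chi_W^2=1$ on $\cO$, $\chi_W\ge c$ on $W$, and $|D^l\chi_W|\lesssim h_W^{-l}$.

For each $W$, take the orthonormal basis formed by the scaling functions of level $m_W$ and the wavelets of levels $j\ge m_W$, and multiply its members $\psi$ by $\chi_W$. We denote the nonzero products, for all $W$, by $\Phi_\nu$. Each index $\nu$ has a cube $W=W_\nu$, a Whitney level $m_\nu=m_W$ and a level $|\nu|=j\ge m_\nu$. Let $Q_\nu$ be the intersection of $2W$ with the supporting cube of $\psi$. On level $j$, there are $\lesssim2^{(j-m_W)d}$ indices for each $W$, and a cube of side $2^{-j}$ meets boundedly many $Q_\nu$. We have $|D^l\Phi_\nu|\lesssim2^{j(l+d/2)}$ for $l\le r+1$, and
\begin{equation}\label{cancel}
|\la f,\Phi_\nu\ra|\lesssim2^{-jd/2}(2^jL)^{-r}\max_{l\le r}L^l\sup_{Q_\nu}|D^lf|,\qquad 0<L\le Ch_W .
\end{equation}
For a wavelet, this follows by subtracting a Taylor polynomial from $\chi_Wf$. For a scaling function it is trivial, since then $2^jL\le C$.

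By construction, $(\Phi_\nu)$ is a Parseval frame of $L_2(\cO)$. We write $f_\nu=\la f,\Phi_\nu\ra$. Let $\varphi\in H^1_0$. By Hardy's inequality,
\[
\sum_W\big(\|\nabla(\chi_W\varphi)\|_{L_2}^2+h_W^{-2}\|\chi_W\varphi\|_{L_2}^2\big)\lesssim\|\nabla\varphi\|_{L_2}^2,
\]
and $\varphi=\sum_W\chi_W^2\varphi$ in $H^1_0$. Expanding each $\chi_W\varphi$ into wavelets, we get $\|(\varphi_\nu)\|_{b^1_2}\lesssim\|\nabla\varphi\|_{L_2}$ and $\varphi=\sum_W\sum_{W_\nu=W}\varphi_\nu\Phi_\nu$ in $H^1_0$. Consequently,
\begin{equation}\label{dual}
\|f\|_{H^{-1}}\lesssim\|(f_\nu)\|_{b^{-1}_2}\quad(f\in H^{-1}_{\rm loc}),\qquad
|\la f,\varphi\ra|\le\sum_\nu|f_\nu||\varphi_\nu|\quad(f\in H^{-1}),
\end{equation}
and the same holds for $\ell_2$-valued $f$. We define the interior quasi-norm
\[
\|f\|_{\Bo s(\cO;X)}=\|(f_\nu)\|_{b^s_\tau(X)} .
\]

All matrices below are estimated with the following lemma. Suppose that a point $z_\nu\in\R^d$ and a number $H_\nu\ge0$ are attached to each index of level $j$. For $n\in\mathbb Z$ and $\sigma\in(0,\infty]$ put
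\[
[H]_{n,\sigma}=2^{-(j-n)d/\sigma}\sup_I\|(H_\nu)_{z_\nu\in I}\|_{\ell_\sigma},
\]
where $I$ runs through the dyadic cubes of side $2^{-n}$.

\begin{lem}\label{block}
Let $\nu$ and $\nu'$ run through indices of levels $j$ and $k$, respectively. The matrix
\[
2^{-(j+k-2n)d/2}H_\nu H'_{\nu'}\exp(-c4^n|z_\nu-z_{\nu'}|^2)
\]
maps $b^{s'}_\tau$ to $b^s_\tau$ with norm
\[
\lesssim 2^{n(s-s')}\cdot2^{(j-n)s}[H]_{n,\tau}\cdot2^{(k-n)(s_\tau-s')}[H']_{n,\tau'} .
\]
\end{lem}

\begin{proof}
Given a sequence $y$, let $Y_I$ be the $\ell_\tau$-norm of its restriction to $\{z_{\nu'}\in I\}$. By H\"older's inequality, or by $\ell_\tau\subset\ell_1$ if $\tau\le1$, we have $\sum_{z_{\nu'}\in I}H'_{\nu'}|y_{\nu'}|\le2^{(k-n)d/\tau'}[H']_{n,\tau'}Y_I$. Convolution with a Gaussian is bounded on $\ell_\tau(\mathbb Z^d)$. Hence the norm of the matrix on unweighted $\ell_\tau$ is
\[
\lesssim2^{(j-n)(d/\tau-d/2)+(k-n)(d/\tau'-d/2)}[H]_{n,\tau}[H']_{n,\tau'} .
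\]
Multiplication by $2^{js-ks'+(j-k)(d/2-d/\tau)}$ gives the claim.
\end{proof}

A matrix is bounded if its blocks from level $k$ to level $j$ have norms $\lesssim2^{-c|j-k|}$. By the $(\tau\wedge1)$-triangle inequality, this is the case if each block is a sum over $n$ of matrices with norms $\lesssim2^{-c(|j-n|+|k-n|)}$.

\begin{lem}\label{compare}
{\rm(a)} If $s<1/\tau$, then $\|f\|_{\Bo s(\cO;X)}\lesssim\|f\|_{\B s(\cO;X)}$.

{\rm(b)} If $s>s_\tau$, the reverse inequality holds for $X=\R$ and $f\in L_2(\cO)$, and for $X=L_q(\Omega_T)$ and $f\in L_2(\Omega_T;L_2(\cO))$.
\end{lem}

\begin{proof}
For (a) it suffices to bound the matrix $(|\la\Phi_\nu,\psi_\lambda\ra|)_{\nu,\lambda}$ on $b^s_\tau$. For (b) it suffices to bound its transpose, because the extension of $f$ by zero has the wavelet coefficients $\sum_\nu f_\nu\la\Phi_\nu,\psi_\lambda\ra$. Let $|\nu|=j$ and $|\lambda|=k$. We apply Lemma \ref{block} with $n=j\wedge k$ and with points chosen in the supports. An entry vanishes unless the two points are within distance $C2^{-n}$.

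If $j<k$, the vanishing moments of $\psi_\lambda$ bound the entry by $C2^{-(k-j)(d/2+r)}$. So the block and its transpose have norms $\lesssim2^{-(k-j)}$.

If $j\ge k$, then \eqref{cancel} bounds the entry by $C2^{-(j-k)d/2}H_\nu$, where $H_\nu=2^{-(j-(k\vee m_\nu))r}$. Clearly $[H]_{k,\tau'}\lesssim1$, and \eqref{count} gives
\[
[H]_{k,\tau}^\tau\lesssim\sum_{m=k}^j2^{-(m-k)-(j-m)r\tau}\lesssim2^{-(j-k)} .
\]
Thus the block has norm $\lesssim2^{(j-k)(s-1/\tau)}$, and its transpose has norm $\lesssim2^{(j-k)(s_\tau-s)}$.
\end{proof}

\subsection{SPDEs on Lipschitz domains}\label{secSPDE}

Let $S(t)$ be the self-adjoint semigroup generated by $A$ with domain $D(A)=\{v\in H^1_0:Av\in L_2(\cO)\}$. It extends to $H^{-1}$. We always assume
\begin{equation}\label{standing}
u_0\in L_2(\Omega;H^{-1}),\qquad g\in L_2(\Omega_T;\ell_2(H^{-1})).
\end{equation}
The \emph{solution} of \eqref{eq} is the mild solution
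\[
u(t)=S(t)u_0+\sum_\kappa\int_0^tS(t-s)g^\kappa(s)\,dw^\kappa_s .
\]
Since $\int_0^\infty\|S(t)f\|_{L_2}^2dt\approx\|f\|_{H^{-1}}^2$, it belongs to $L_2(\Omega_T;L_2(\cO))$. It satisfies the integrated form of \eqref{eq} in $B^{-2}_{2,2}(\cO)$, with $A$ acting on distributions.

The weighted spaces are needed only for the comparison with \cite{C+}. Let $(\zeta_m)_{m\in\mathbb Z}$ be a smooth partition of unity on $\cO$ with $\rho\approx2^{-m}$ on $\operatorname{supp}\zeta_m$ and $|D^l\zeta_m|\lesssim2^{ml}$. For scalar or $\ell_2$-valued $f$ one sets
\[
\|f\|_{H^\gamma_{p,\theta}}^p=\sum_m2^{-m\theta}\|(\zeta_mf)(2^{-m}\cdot)\|^p_{H^\gamma_p(\R^d)},
\]
where $H^\gamma_p$ is the Bessel potential space. Further,
\[
\mathbb H^\gamma_{p,\theta}(\ell_2)=L_p(\Omega_T;H^\gamma_{p,\theta}(\ell_2)),\qquad U^\gamma_{p,\theta}=L_p(\Omega;H^{\gamma-2/p}_{p,\theta+2-p}).
\]
The solutions in \cite{C+} belong to $L_p(\Omega_T;H^\gamma_{p,\theta-p})$ with $\theta<d-1+p$, and they satisfy \eqref{eq} when tested with functions from $C_0^\infty(\cO)$. By Appendix \ref{AppA} they are mild solutions.

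\subsection{Decay at the boundary}

The first lemma is proved by the method of \textsc{Savar\'e} \cite{Sav}.

\begin{lem}\label{layer}
For $v\in D(A)$ and $\varepsilon>0$,
\[
\int_{\{\rho<\varepsilon\}}\big(|\nabla v|^2+\varepsilon^{-2}v^2\big)\,dx\lesssim\varepsilon\|Av\|_{L_2}\|\nabla v\|_{L_2} .
\]
\end{lem}

\begin{proof}
We have $\|v\|_{L_2}\lesssim\|\nabla v\|_{L_2}\lesssim\|Av\|_{L_2}$. We may therefore assume that $\varepsilon$ is small and, by a partition of unity, that $v$ is supported well inside a ball in which $\cO$ is given by $x_d>\phi(x')$ with $\phi$ Lipschitz. There the set $\{\rho<\varepsilon\}$ lies in the strip $\Sigma=\{0<x_d-\phi(x')<C\varepsilon\}$.

Extend $v$ by zero and put $\tilde v=v(\cdot-C\varepsilon e_d)$. Then $\tilde v\in H^1_0$ and $\tilde v=0$ on $\Sigma$. The bilinear form $\mathfrak a$ of $-A$ is symmetric and translation invariant. Hence
\[
\int_\Sigma|\nabla v|^2\lesssim\mathfrak a(v-\tilde v,v-\tilde v)=2\mathfrak a(v,v-\tilde v)=-2\la Av,v-\tilde v\ra\lesssim\varepsilon\|Av\|_{L_2}\|\nabla v\|_{L_2}.
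\]
Finally, $\int_\Sigma v^2\lesssim\varepsilon^2\int_\Sigma|\nabla v|^2$ by integration in the direction $e_d$.
\end{proof}

Fix an integer $n_0\le0$ with $4^{-n_0}\ge T$. Let $P_t=S(t)1$ and
\[
v_n=4^n\int_0^\infty e^{-4^nt}P_t\,dt\in D(A),\qquad n\ge n_0 .
\]
Then $0\le v_n\le1$ and $-Av_n=4^n(1-v_n)$. Since $P_t$ decreases in $t$,
\begin{equation}\label{Pv}
P_t\lesssim v_n\qquad\text{for }t\ge4^{-n}/48 .
\end{equation}
The boundary H\"older estimate under an exterior cone condition \cite[Theorem 8.27]{GT}, applied after rescaling by $2^n$, provides $\eta\in(0,1]$ with
\begin{equation}\label{hoelder}
v_n(x)\lesssim(2^n\rho(x))^\eta .
\end{equation}
Put $\pi_{W,n}=\sup_{3W}v_n$ if $m_W>n$, and $\pi_{W,n}=1$ otherwise. Define the continuous function
\[
\beta(\sigma)=\begin{cases}1+1/\sigma,&0<\sigma\le2,\\ 3/\sigma+\eta(1-2/\sigma),&2\le\sigma\le\infty .\end{cases}
\]

\begin{lem}\label{pi}
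For $m>n\ge n_0$, $\sigma\in(0,\infty]$ and every dyadic cube $I$ of side $2^{-n}$,
\[
\|(\pi_{W,n})_{W\in\cW_m,\,x_W\in I}\|_{\ell_\sigma}\lesssim2^{(m-n)(d/\sigma-\beta(\sigma))} .
\]
\end{lem}

\begin{proof}
Let $\chi\in C_0^\infty(6I)$ be equal to $1$ on $5I$, with $|D^l\chi|\lesssim2^{nl}$. Caccioppoli's inequality gives $\|\nabla(\chi v_n)\|_{L_2}\lesssim2^{n(1-d/2)}$ and $\|A(\chi v_n)\|_{L_2}\lesssim2^{n(2-d/2)}$. By the interior supremum estimate,
\[
\pi_{W,n}\lesssim2^{md/2}\|v_n\|_{L_2(4W)}+4^{n-m}.
\]
We square, sum over $W$, and use \eqref{count} and Lemma \ref{layer} with $v=\chi v_n$, $\varepsilon=C2^{-m}$:
\[
\sum_W\pi_{W,n}^2\lesssim2^{md}\,2^{-3m}\,2^{n(3-d)}+2^{(m-n)(d-5)}\lesssim2^{(m-n)(d-3)} .
\]
This is the case $\sigma=2$. For $\sigma<2$ use H\"older's inequality and \eqref{count}. The case $\sigma=\infty$ is \eqref{hoelder}, and $2<\sigma<\infty$ follows by interpolation.
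\end{proof}

\section{The shift theorem for SPDEs}

We first state the main result and prove it. Then we specialize it to Wiener noise and to weighted Sobolev data, and we discuss examples.

\begin{thm}\label{main}
Let $p\in[2,\infty]$, $\alpha>0$ and $1/\tau=\alpha/d+1/p$. Let $u$ be the solution of \eqref{eq}.
\begin{enumerate}
\item[\rm(a)] If \eqref{R} holds, then for every $q\in[2,\infty)$
\begin{equation}\label{est}
\|u\|_{\B\alpha(\cO;L_q(\Omega_T))}\lesssim\|g\|_{\B{\alpha-1}(\cO;L_q(\Omega_T;\ell_2))}+\|u_0\|_{\Bo{\alpha-2/q}(\cO;L_q(\Omega))} .
\end{equation}
For $q\ge\tau$ the left-hand side dominates $\|u\|_{L_q(\Omega_T;\B\alpha(\cO))}$. For $q=2$ the last term may be replaced by $\|u_0\|_{\B{\alpha-1}(\cO;L_2(\Omega))}$.
\item[\rm(b)] If \eqref{R} holds and $\tau\le2$, then also
\[
\E\int_0^T\|u(t)\|^\tau_{\B\alpha(\cO)}dt\lesssim\E\|g\|^\tau_{\B{\alpha-1}(\cO;L_2(0,T;\ell_2))}+\E\|u_0\|^\tau_{\B{\alpha-1}(\cO)} .
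\]
\item[\rm(c)] Conversely, for $0<T'<T$, and with a constant depending also on $T'$,
\[
\|g\|_{\B{\alpha-1}(\cO;L_2(\Omega_{T'};\ell_2))}+\|u_0\|_{\B{\alpha-1}(\cO;L_2(\Omega))}\lesssim\|u\|_{\B\alpha(\cO;L_2(\Omega_T))} .
\]
\item[\rm(d)] If the first inequality in \eqref{R} fails, then on every bounded Lipschitz domain there is a deterministic, time-independent $g\in\B{\alpha-1}(\cO;\ell_2)$ such that, for $u_0=0$ and each $t>0$, almost surely $u(t)\notin\B\alpha(\cO)$. If the second inequality fails, the same is true on some bounded Lipschitz domain.
\end{enumerate}
\end{thm}

\begin{rem}\label{remRange}
Condition \eqref{R} is equivalent to $\alpha<1+1/\tau$ and $\alpha\le3/\tau$. It implies
\begin{equation}\label{Rbeta}
1+s_\tau-\beta(\tau')<\alpha<\beta(\tau).
\end{equation}
The upper bound is clear. For the lower bound we use $\alpha\ge d(1/\tau-1/2)$ and $d\ge2$. If $\tau\le1$, then $1+s_\tau-\alpha\le1-d/2<\eta=\beta(\tau')$. If $1<\tau<2$, then $1-\alpha\le2/\tau'<\beta(\tau')$. If $\tau\ge2$, then $\beta(\tau')>1$. We also have $\alpha>s_\tau$.

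The proof uses \eqref{R} only through \eqref{Rbeta} and $\alpha<1+1/\tau$. On convex domains, comparison with half spaces gives $\eta=1$, so the second inequality in \eqref{R} can be dropped there. Note also that \eqref{standing} is automatic if the right-hand side of \eqref{est} is finite, by Lemma \ref{compare}(a), \eqref{emb} and \eqref{dual}.
\end{rem}

The main step is deterministic.

\begin{prop}\label{matrix}
Let $\alpha\in\R$ and $\tau\in(0,\infty)$ satisfy \eqref{Rbeta}, and let $\vartheta\in(0,1]$. There are $\varepsilon\in(0,1/2)$ and a nonnegative matrix $\mathbf M$, bounded from $b^{\alpha-\vartheta}_\tau$ to $b^\alpha_\tau$, such that for $0<t\le T$
\[
|\la S(t)\Phi_\nu,\Phi_{\nu'}\ra|\le\mathbf M_{\nu\nu'}K_{|\nu'|}(t),\qquad K_k(t)=t^{-\vartheta/2}\min\{4^kt,(4^kt)^{-1}\}^\varepsilon .
\]
\end{prop}

Observe that $\|K_k\|_{L_{2/\vartheta}(0,\infty)}$ is finite and independent of $k$.

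\begin{proof}
Fix $n\ge n_0$ and let $t\in(4^{-n-1},4^{-n}]$. Write $j=|\nu|$, $k=|\nu'|$, $W=W_\nu$ and $W'=W_{\nu'}$. We shall bound $|\la S(t)\Phi_\nu,\Phi_{\nu'}\ra|$, for all these $t$, by a matrix $\mathbf M^n$ whose block from level $k$ to level $j$ has norm
\begin{equation}\label{goal}
\lesssim2^{n\vartheta}\,2^{-c_0(|j-n|+|k-n|)}
\end{equation}
from $b^{\alpha-\vartheta}_\tau$ to $b^\alpha_\tau$, with some $c_0\in(0,1]$. This suffices: since $K_k(t)\approx2^{n\vartheta-2\varepsilon|k-n|}$, we can take $\varepsilon=c_0/4$ and
\[
\mathbf M_{\nu\nu'}=C\sum_{n\ge n_0}2^{-n\vartheta+2\varepsilon|k-n|}\,\mathbf M^n_{\nu\nu'} .
\]

Let $G_s(x,y)$ be the kernel of $S(s)$, and $\Gamma_s(x-y)$ the Gaussian kernel of $A$ on $\R^d$. Call the pair $(W,W')$ \emph{free} if $4W\cap4W'\ne\emptyset$ and $n\ge m_W\vee m_{W'}$. For free pairs we write $G_s=\Gamma_s+R_s$. For all other pairs we put $R_s=G_s$. The contributions of $R$ and $\Gamma$ are estimated separately.

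\medskip\noindent\emph{Step 1: the kernel $R$.} Let $\mu\in(0,1)$. We claim that, for $s\in[4^{-n-2},4^{-n}]$, $x\in3W$ and $y\in3W'$,
\begin{equation}\label{Rbound}
|R_s(x,y)|\lesssim2^{nd}(\pi_{W,n}\pi_{W',n})^\mu\exp\big(-c4^n(|x_W-x_{W'}|^2+h_W^2+h_{W'}^2)\big),
\end{equation}
with $c$ depending on $\mu$. We have $0\le G_s\le\Gamma_s$, and the identity $S(s)=S(s/3)^3$ gives $G_s(x,y)\lesssim s^{-d/2}P_{s/3}(x)P_{s/3}(y)$. A geometric mean of these two bounds, together with \eqref{Pv}, yields
\[
G_s(x,y)\lesssim2^{nd}(\pi_{W,n}\pi_{W',n})^\mu e^{-c4^n|x-y|^2}.
\]
If $4W\cap4W'=\emptyset$, then $|x-y|\gtrsim|x_W-x_{W'}|+h_W+h_{W'}$, and \eqref{Rbound} follows. Otherwise $|x_W-x_{W'}|\lesssim h_W\approx h_{W'}$. If such a pair is not free, these lengths are $\lesssim2^{-n}$, and \eqref{Rbound} follows again. For a free pair we have $\pi_{W,n}=\pi_{W',n}=1$ and $h_{W'}\ge2^{-n}$, and the maximum principle gives
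\[
0\le\Gamma_s(x-y)-G_s(x,y)\le\sup_{s'\le s,\ z\in\partial\cO}\Gamma_{s'}(z-y)\lesssim h_{W'}^{-d}\exp(-c4^nh_{W'}^2).
\]
This proves \eqref{Rbound}.

The function $R_s(x,y)$ solves the homogeneous parabolic equation in $(s,x)$ and in $(s,y)$. We apply the interior derivative estimates in each variable in turn, on backward cylinders of radii $c(h_W\wedge2^{-n})$ and $c(h_{W'}\wedge2^{-n})$. Powers of $1+2^nh_W$ and $1+2^nh_{W'}$ are absorbed by the exponential. Hence, for $l,l'\le r$, the function $h_W^lh_{W'}^{l'}|D_x^lD_y^{l'}R_t|$ obeys the bound \eqref{Rbound} on $2W\times2W'$, with a smaller $c$. Now we use \eqref{cancel} in both variables, with $L=h_W$ and $L=h_{W'}$:
\begin{equation}\label{Rentry}
\Big|\iint R_t(x,y)\Phi_\nu(x)\Phi_{\nu'}(y)\,dx\,dy\Big|\lesssim2^{-(j+k-2n)d/2}H_\nu H_{\nu'}e^{-c4^n|x_W-x_{W'}|^2},
\end{equation}
where
\[
H_\nu=2^{-(|\nu|-m_\nu)r}\,\pi_{W_\nu,n}^\mu\exp(-c4^{n-m_\nu}).
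\]

\medskip\noindent\emph{Step 2: the matrix \eqref{Rentry}.} We take $z_\nu=x_{W_\nu}$ and estimate $[H]_{n,\sigma}$ on level $j$, for $\sigma\in\{\tau,\tau'\}$. Put $\beta_\mu(\sigma)=\mu\beta(\mu\sigma)$. By Lemma \ref{pi} with exponent $\mu\sigma$, the indices with $m_\nu=m\in(n,j]$ contribute
\[
\lesssim2^{-(j-n)d/\sigma}\,2^{(j-m)(d/\sigma-r)}\,2^{(m-n)(d/\sigma-\beta_\mu(\sigma))}=2^{-(j-m)r-(m-n)\beta_\mu(\sigma)} .
\]
If $m\le n\wedge j$, a dyadic cube of side $2^{-n}$ contains at most one centre from $\cW_m$. The contribution is then
\[
\lesssim2^{-(j-m)r}\,2^{(n-m)d/\sigma}\exp(-c4^{n-m}).
\]
Summing over $m$, we obtain for every fixed $N$
\[
[H]_{n,\sigma}\lesssim\begin{cases}2^{-(j-n)\beta_\mu(\sigma)},&j\ge n,\\ 2^{-(n-j)N},&j<n .\end{cases}
\]
By Lemma \ref{block}, the block \eqref{Rentry} has norm
\[
\lesssim2^{n\vartheta}\cdot2^{(j-n)\alpha}[H]_{n,\tau}\cdot2^{(k-n)(s_\tau+\vartheta-\alpha)}[H]_{n,\tau'},
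\]
where the two brackets refer to the levels $j$ and $k$. In view of \eqref{Rbeta}, we can fix $\mu$ so close to $1$ that $\alpha<\beta_\mu(\tau)$ and $s_\tau+1-\alpha<\beta_\mu(\tau')$. This gives \eqref{goal}.

\medskip\noindent\emph{Step 3: the kernel $\Gamma$.} Let $(W,W')$ be free and $i=\min\{j,k,n\}$, and choose points $z_\nu\in Q_\nu$. Then $2^{-i}\lesssim h_W\approx h_{W'}$, so \eqref{cancel} applies to both functions with $L=2^{-i}$. We claim that
\begin{equation}\label{Gentry}
|\la\Gamma_t*\Phi_{\nu'},\Phi_\nu\ra|\lesssim2^{-(j+k-2i)(d/2+r)}e^{-c4^i|z_\nu-z_{\nu'}|^2}.
\end{equation}
If $i=n$, use \eqref{cancel} in both variables and $|D^l\Gamma_t(x)|\lesssim2^{n(d+l)}e^{-c4^n|x|^2}$. If $i=k$, then $t\le4^{-k}$, and therefore
\[
|D^l(\Gamma_t*\Phi_{\nu'})(x)|\le\Gamma_t*|D^l\Phi_{\nu'}|(x)\lesssim2^{k(d/2+l)}e^{-c4^k|x-z_{\nu'}|^2}.
\]
Now \eqref{cancel} for $\Phi_\nu$ gives \eqref{Gentry}. The case $i=j$ is symmetric.

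By Lemma \ref{block}, with $i$ in place of $n$, the block \eqref{Gentry} has norm
\[
\lesssim2^{i\vartheta}\,2^{(j-i)(\alpha-r)}\,2^{(k-i)(s_\tau+\vartheta-\alpha-r)}\le2^{n\vartheta}\,2^{-(n-i)\vartheta-(j-i)-(k-i)} .
\]
As $|j-n|+|k-n|\le(j-i)+(k-i)+2(n-i)$, this is again of the form \eqref{goal}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
(a) The frame coefficients of the solution are
\[
u_\nu(t)=\la u_0,S(t)\Phi_\nu\ra+J_\nu(t),\qquad J_\nu(t)=\sum_\kappa\int_0^t\la g^\kappa(s),S(t-s)\Phi_\nu\ra\,dw^\kappa_s .
\]
Take $\mathbf M$ and $K_k$ from Proposition \ref{matrix} with $\vartheta=1$. By \eqref{dual},
\[
|\la g(s),S(t-s)\Phi_\nu\ra|\le\sum_{\nu'}\mathbf M_{\nu\nu'}K_{|\nu'|}(t-s)|g_{\nu'}(s)| .
\]
Put $Z_\nu(t)=\big(\int_0^tK_{|\nu|}(t-s)^2|g_\nu(s)|^2ds\big)^{1/2}$. The Burkholder--Davis--Gundy inequality and the triangle inequality in $L_2(0,t)$ give
\begin{equation}\label{BDG}
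\E|J_\nu(t)|^\sigma\lesssim\E\Big(\sum_{\nu'}\mathbf M_{\nu\nu'}Z_{\nu'}(t)\Big)^\sigma,\qquad0<\sigma<\infty .
\end{equation}
By Young's inequality,
\begin{equation}\label{young}
\|Z_\nu\|_{L_q(0,T)}\lesssim\|g_\nu\|_{L_q(0,T;\ell_2)},\qquad q\ge2 .
\end{equation}
Taking $\sigma=q$ we obtain
\[
\|J_\nu\|_{L_q(\Omega_T)}\lesssim\sum_{\nu'}\mathbf M_{\nu\nu'}\|g_{\nu'}\|_{L_q(\Omega_T;\ell_2)} .
\]
Let $\widetilde{\mathbf M}$ be the matrix for $\vartheta=2/q$. The corresponding functions $K_k$ are bounded in $L_q(0,T)$, so
\[
\|\la u_0,S(\cdot)\Phi_\nu\ra\|_{L_q(\Omega_T)}\lesssim\sum_{\nu'}\widetilde{\mathbf M}_{\nu\nu'}\|(u_0)_{\nu'}\|_{L_q(\Omega)} .
\]
The boundedness of the two matrices yields
\begin{equation}\label{inner}
\|u\|_{\Bo\alpha(\cO;L_q(\Omega_T))}\lesssim\|g\|_{\Bo{\alpha-1}(\cO;L_q(\Omega_T;\ell_2))}+\|u_0\|_{\Bo{\alpha-2/q}(\cO;L_q(\Omega))} .
\end{equation}
Since $\alpha>s_\tau$ and $\alpha-1<1/\tau$, Lemma \ref{compare} and \eqref{mink} give all assertions of (a).

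(b) We use \eqref{BDG} with $\sigma=\tau$, and we treat $u_0$ with $\vartheta=1$. The boundedness of $\mathbf M$, applied for each $\omega$, gives
\[
\E\|(u_\nu(t))\|^\tau_{b^\alpha_\tau}\lesssim\E\big\|\big(Z_\nu(t)+K_{|\nu|}(t)|(u_0)_\nu|\big)\big\|^\tau_{b^{\alpha-1}_\tau} .
\]
Integrate in $t$. Then use $L_2(0,T)\subset L_\tau(0,T)$, \eqref{young} with $q=2$, and Lemma \ref{compare}.

(c) Fix $\lambda\in\Lambda$, and put $U=c_\lambda(u)$, $F=c_\lambda(Au)$ and $V=c_\lambda(g)$. Then $dU=F\,dt+\sum_\kappa V^\kappa dw^\kappa$. By orthogonality and It\^o's isometry,
\[
\E U(s)^2+\E\int_s^t|V|^2=\E\Big(U(t)-\int_s^tF\Big)^2,\qquad s\le t .
\]
Let $h=(T-T')4^{-|\lambda|}$. Choose $s=(t-h)_+$ and integrate over $t\in[0,T]$. This gives
\[
h\,\E U(0)^2+h\|V\|^2_{L_2(\Omega_{T'};\ell_2)}\le2\|U\|^2_{L_2(\Omega_T)}+2h^2\|F\|^2_{L_2(\Omega_T)},
\]
and hence
\[
\|c_\lambda(u_0)\|_{L_2(\Omega)}+\|c_\lambda(g)\|_{L_2(\Omega_{T'};\ell_2)}\lesssim2^{|\lambda|}\|c_\lambda(u)\|_{L_2(\Omega_T)}+2^{-|\lambda|}\|c_\lambda(Au)\|_{L_2(\Omega_T)} .
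\]
Now take the quasi-norm of $b^{\alpha-1}_\tau$ and apply \eqref{ry}.

(d) This is proved in Examples \ref{exLayer} and \ref{exCone} below.
\end{proof}

For Gaussian solutions we shall use the following fact. If $\xi_1,\xi_2,\dots$ are centred Gaussian variables, then
\begin{equation}\label{gauss}
\wP\Big(\sum_i|\xi_i|^\tau<\infty\Big)>0\quad\Longleftrightarrow\quad\sum_i\|\xi_i\|_{L_2(\Omega)}^\tau=C\,\E\sum_i|\xi_i|^\tau<\infty .
\end{equation}
Indeed, suppose that the random sum is bounded on an event $F$ of positive probability. Then $\E1_F|\xi_i|^\tau\ge c\|\xi_i\|^\tau_{L_2(\Omega)}$, where $c>0$ depends only on $\wP(F)$ and $\tau$, and we sum over $i$.

\begin{cor}\label{wiener}
Let $p,\alpha,\tau$ be as in Theorem \ref{main} and assume \eqref{R}. Let $u_0=0$, let $g\in\ell_2(H^{-1})$ be deterministic and time-independent, and put $M_t=\sum_\kappa g^\kappa w^\kappa_t$. The following are equivalent:
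\begin{enumerate}
\item[\rm(i)] $M_T\in\B{\alpha-1}(\cO)$ almost surely;
\item[\rm(ii)] $g\in\B{\alpha-1}(\cO;\ell_2)$;
\item[\rm(iii)] $u\in L_q(\Omega_T;\B\alpha(\cO))$ for all $q<\infty$;
\item[\rm(iv)] $\wP(u(t)\in\B\alpha(\cO))>0$ for some $t\in(0,T]$.
\end{enumerate}
Moreover, $\|u\|_{L_\tau(\Omega_T;\B\alpha(\cO))}\approx\|g\|_{\B{\alpha-1}(\cO;\ell_2)}$.
\end{cor}

\begin{proof}
By \eqref{ry} and \eqref{gauss}, (i) and (ii) are equivalent. Theorem \ref{main}(a) shows that (ii) implies (iii), and it gives the upper bound. Clearly (iii) implies (iv). The variance of $c_\lambda(u(t))$ is $\int_0^t|c_\lambda(S(s)g)|^2ds$, which increases with $t$. Theorem \ref{main}(c) on $[0,t]$ therefore gives
\[
\|g\|_{\B{\alpha-1}(\cO;\ell_2)}\le C(t)\,\|(c_\lambda(u(t')))\|_{b^\alpha_\tau(L_2(\Omega))},\qquad t'\ge t .
\]
With $t'=t$ and \eqref{gauss}, this shows that (iv) implies (ii). For the lower bound take $t=T/2$ and integrate the $\tau$-th power over $t'\in[T/2,T]$.
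\end{proof}

For the data of \cite{C+}, we obtain the following statement. It assumes neither regularity of $u$ nor solvability in a weighted space.

\begin{cor}\label{weighted}
Let $p\in[2,\infty)$, $\gamma>0$ and $\delta=1+(d-\theta)/p>0$. Let $g\in\mathbb H^{\gamma-1}_{p,\theta}(\ell_2)$ and $u_0\in U^\gamma_{p,\theta}$. Then \eqref{standing} holds. If $0<\alpha<\gamma\wedge\frac{\delta d}{d-1}$ satisfies \eqref{R} and $1/\tau=\alpha/d+1/p$, then
\[
\|u\|_{L_p(\Omega_T;\B\alpha(\cO))}\lesssim\|g\|_{\mathbb H^{\gamma-1}_{p,\theta}(\ell_2)}+\|u_0\|_{U^\gamma_{p,\theta}} .
\]
\end{cor}

\begin{proof}
We may assume $\gamma\le\alpha+1$. The data take values in $Y=H^{\gamma-\vartheta}_{p,d-(\delta-\vartheta)p}$, with $\vartheta=1$ for $g$ and $\vartheta=2/p$ for $u_0$. The $p$-th power of the norm of $H^s_p(\R^d)$ is equivalent to the sum of the $p$-th powers of the norms of its smooth localizations to unit cubes \cite[Theorem 2.4.7]{Tri92}. Also $H^s_p\subset B^s_{p,p}$, because $p\ge2$. Hence, for scalar $f$,
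\[
\sum_{W\in\cW_m}\|(\chi_Wf)(2^{-m}\cdot)\|^p_{B^{\gamma-\vartheta}_{p,p}(\R^d)}\lesssim2^{m(d-(\delta-\vartheta)p)}\|f\|_Y^p .
\]
The wavelet characterization of $B^{\gamma-\vartheta}_{p,p}(\R^d)$ turns this into
\[
\Big(\sum_{|\nu|=j,\ m_\nu=m}|f_\nu|^p\Big)^{1/p}\lesssim2^{-j(\gamma-\vartheta+d/2-d/p)-m(\delta-\gamma)}\|f\|_Y .
\]
By Gaussian randomization the same holds for $\ell_2$-valued $f$. We take $L_p$-norms over $\Omega_T$ or $\Omega$. The sum has $\lesssim2^{jd-m}$ terms. By H\"older's inequality, their contribution to the quasi-norm of $b^{\alpha-\vartheta}_\tau(L_p)$ is
\[
\lesssim2^{(j-m)(\alpha-\gamma)}\,2^{m(\alpha(d-1)/d-\delta)}\|f\|_{L_p(Y)} .
\]
These bounds are $\tau$-summable over $j\ge m\ge0$. Thus \eqref{standing} follows from \eqref{emb} and \eqref{dual}, applied with a small $\alpha$. The estimate follows from \eqref{inner} with $q=p$, Lemma \ref{compare}(b) and \eqref{mink}.
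\end{proof}

In the examples, $u_0=0$. Fix a closed cube in $\cO$, and let $\Lambda'$ index the wavelets supported in it. For expansions over $\Lambda'$, the quasi-norm of $\B s(\cO;\ell_2)$ is equivalent to the $b^s_\tau(\ell_2)$-norm of the coefficients. To see this, multiply an arbitrary extension by a cutoff function.

\begin{ex}[Sparse noise]\label{exSparse}
The following is an interior version of the sparse noise model in \cite[Section 3]{C+}. Let $p=2$, $0\le b<1$ and $a+b>1$. Consider
\[
M_t=\sum_{\lambda\in\Lambda'}2^{-ad|\lambda|/2}\,Y_\lambda\,\psi_\lambda\,w^\lambda_t ,
\]
where the $Y_\lambda$ are independent, $\mathcal F_0$-measurable Bernoulli variables with means $2^{-bd|\lambda|}$. Put $\gamma_0=1+d(a+b-1)/2$. For any $\theta$, the corresponding $g$ lies in $\mathbb H^{\gamma-1}_{2,\theta}(\ell_2)$ exactly when $\gamma<\gamma_0$. So the results of \cite{C+,CKLL} give at most $\alpha<\gamma_0$.

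Almost surely, the number of nonzero $Y_\lambda$ on level $j$ is $\approx2^{jd(1-b)}$ for all large $j$. Therefore $g\in\B{\alpha-1}(\cO;\ell_2)$ if, and only if, $\alpha-1<d(a-1)/2+bd/\tau$. As $d/\tau=\alpha+d/2$, this means $(1-b)\alpha<\gamma_0$. We apply Corollary \ref{wiener} conditionally on $(Y_\lambda)$. For $\alpha<\frac{3d}{2(d-1)}$ it shows that
\[
u\in L_2(0,T;\B\alpha(\cO))\ \text{ almost surely}\quad\Longleftrightarrow\quad\alpha<\frac{\gamma_0}{1-b} .
\]
For $d=2$, $a=1/2$ and $b=2/3$ we have $\gamma_0=7/6$, and every $\alpha<3$ is attained.
\end{ex}

\begin{ex}[The first inequality in \eqref{R}]\label{exLayer}
It is known since the work of \textsc{Krylov} \cite{Kry} that noise which does not vanish on $\partial\cO$ creates a boundary layer. Let $\cO$ be any bounded Lipschitz domain and $\alpha\ge1+1/\tau$. Take $g^1=1$ and $g^\kappa=0$ for $\kappa\ge2$, so that $u(t)=\int_0^tP_{t-s}\,dw^1_s$.

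Suppose that $u(t)\in\B\alpha(\cO)$ with positive probability. Let $n=\lceil\alpha/2\rceil$, and apply Lemma \ref{compare}(a) to $A^nu(t)\in\B{\alpha-2n}(\cO)$. The translates of the scaling function sum to one, so $h_W^{-d/2}\chi_W$ is a sum of boundedly many $\Phi_\nu$ of level $m_W$. With \eqref{gauss} we get
\begin{equation}\label{finite}
\sum_Wh_W^{d-(\alpha-2n+d)\tau}\|\la u(t),A^n\chi_W\ra\|^\tau_{L_2(\Omega)}<\infty .
\end{equation}

Let $h=h_W\le\sqrt t$ and $F(s)=\la1-P_s,\chi_W\ra$. Then $F^{(l)}(s)=-\la P_s,A^l\chi_W\ra$ for $l\ge1$, so $F$ and all its derivatives vanish at $0$. By the exterior cone condition,
\[
1-P_{h^2}(x)\ge\int_{\R^d\setminus\cO}\Gamma_{h^2}(x-y)\,dy\ge c,\qquad x\in W .
\]
Taylor's formula and It\^o's isometry now give
\[
h^d\lesssim F(h^2)\lesssim h^{2n-1}\|F^{(n)}\|_{L_2(0,h^2)}\le h^{2n-1}\|\la u(t),A^n\chi_W\ra\|_{L_2(\Omega)} .
\]
So the term of $W$ in \eqref{finite} is $\gtrsim h_W^{d-(\alpha-1)\tau}\ge h_W^{d-1}$, for all but finitely many $W$. This is a contradiction, because $\sum_Wh_W^{d-1}\approx\int_\cO\rho^{-1}dx=\infty$.
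\end{ex}

\begin{ex}[The second inequality in \eqref{R}]\label{exCone}
By Example \ref{exLayer} it remains to consider $3/\tau<\alpha<1+1/\tau$. Then $\tau>2$ and $d\ge4$. After a linear change of variables we may assume $A=\Delta$. We use the classical example of a thin exterior cone, cf.\ \cite{JK}.

Remove a small closed cap around $-e_3$ from the unit sphere of $\R^3$. Let $\Theta>0$ be the first Dirichlet eigenfunction of the remaining set $\Sigma$, with eigenvalue $b(b+1)$, $b>0$. Points on the sphere have zero capacity, so $b\to0$ as the cap shrinks. Fix the cap so that $b<1\wedge(\alpha-3/\tau)$. The bounded Lipschitz domain
\[
\cO=\{y\in\R^3:0<|y|<1,\ y/|y|\in\Sigma\}\times(0,\pi)^{d-3}
\]
has the Dirichlet eigenfunction
\[
\phi(y,z)=v(y)\,|y|^{-b-1/2}J_{b+1/2}(k|y|)\prod_i\sin z_i,\qquad v(y)=|y|^b\,\Theta(y/|y|),
\]
where $k$ is the first positive zero of the Bessel function $J_{b+1/2}$.

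The quotient $\phi/v$ is smooth and positive near the points $(0,z)$, $z\in(0,\pi)^{d-3}$. Let $n>\alpha$ be an integer. The difference $\Delta^n_{e_3}v$ does not vanish near $e_3$, because $0<b<1$. By homogeneity, the $L_\tau$-norm of $\Delta^n_{he_3}v$ in a neighbourhood of such a point $(0,z)$ is $\gtrsim h^{b+3/\tau}$ for small $h>0$. Hence $\phi\notin\B\alpha(\cO)$.

On the other hand, $\phi\in H^1_0\cap L_\infty$. Its extension by zero thus satisfies $\|\phi(\cdot+h)-\phi\|^\tau_{L_\tau}\lesssim|h|^2$. As $\alpha-1<2/\tau$, we get $\phi\in\B{\alpha-1}(\cO)$. For $g^1=\phi$ and $g^\kappa=0$, $\kappa\ge2$, the solution $u(t)$ is almost surely a nonzero multiple of $\phi$. This completes the proof of Theorem \ref{main}(d).
\end{ex}

\begin{ex}[The order of the norms]\label{exOrder}
In Theorem \ref{main} the time integral of $g$ is taken inside the Besov norm. Assume \eqref{R}. If $\tau\ge2$, then \eqref{inner} with $q=\tau$, Fubini's theorem and Lemma \ref{compare} give
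\[
\|u\|_{L_\tau(\Omega_T;\B\alpha(\cO))}\lesssim\|g\|_{L_\tau(\Omega_T;\B{\alpha-1}(\cO;\ell_2))} .
\]
For $\tau<2$ this estimate is false, even for deterministic $g$ and with the supremum over $t$ on the right.

To see this, let $\psi_1,\dots,\psi_N$ be the wavelets of level $j$ in $\Lambda'$. For $l\in\mathbb N$, let $g^1_l(t)=\psi_i$ whenever the fractional part of $lt$ lies in $[\frac{i-1}N,\frac iN)$. Let the other components vanish, and denote the solution by $u_l$. As $l\to\infty$, the variance of $c_\lambda(u_l(t))$ tends to
\[
\frac1N\sum_{i=1}^N\int_0^t|c_\lambda(S(s)\psi_i)|^2ds .
\]
This is the variance that belongs to the time-independent noise $\tilde g=(N^{-1/2}\psi_i)_{i\le N}$. By \eqref{ry}, Fatou's lemma and Corollary \ref{wiener},
\[
\liminf_{l\to\infty}\|u_l\|_{L_\tau(\Omega_T;\B\alpha(\cO))}\gtrsim\|\tilde g\|_{\B{\alpha-1}(\cO;\ell_2)}\approx N^{1/\tau-1/2}\sup_{l,t}\|g^1_l(t)\|_{\B{\alpha-1}(\cO)} .
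\]
The factor $N^{1/\tau-1/2}$ is unbounded as $j\to\infty$.
\end{ex}

\begin{rem}
Best $N$-term approximation in the energy norm of $W^1_2(\cO)$ converges at the rate $N^{-(\alpha-1)/d}$ for functions in $\B\alpha(\cO)$, where $1/\tau=(\alpha-1)/d+1/2$ and $\alpha>1$. This is the case $1/p=1/2-1/d$ of Theorem \ref{main}, and \eqref{R} becomes $\alpha<1+\frac d{2(d-1)}$. For sufficiently regular noise one therefore obtains every order below $1/(2(d-1))$. For $d=2$ this is $1/2$, compared with the order $1/3$ discussed in \cite{C+}.
\end{rem}

\appendix
\section{Identification of the solutions}\label{AppA}

Let the data be as in Corollary \ref{weighted}, with $\theta<d-1+p$, that is, $\delta>1/p$. Let $\tilde u\in L_p(\Omega_T;H^\gamma_{p,\theta-p})$ satisfy \eqref{eq} when tested with functions from $C_0^\infty(\cO)$. We show that $\tilde u$ is the mild solution. Note that $\rho^{-\delta}\tilde u\in L_p(\Omega_T\times\cO)$.

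Let $\phi\in D(A)$ be an eigenfunction, $A\phi=-k\phi$. Choose $\chi_\varepsilon\in C_0^\infty(\cO)$ with $\chi_\varepsilon=1$ on $\{\rho\ge\varepsilon\}$ and $|D^l\chi_\varepsilon|\lesssim\varepsilon^{-l}$. By Lemma \ref{layer}, $\chi_\varepsilon\phi\to\phi$ in $H^1_0$, and $f_\varepsilon=A(\chi_\varepsilon\phi)-\chi_\varepsilon A\phi$ satisfies $\|f_\varepsilon\|_{L_2}\lesssim\varepsilon^{-1/2}$. The support of $f_\varepsilon$ has measure $\lesssim\varepsilon$, so $\|f_\varepsilon\|_{L_{p'}}\lesssim\varepsilon^{-1/p}$. Therefore
\[
|\la\tilde u,f_\varepsilon\ra|\lesssim\varepsilon^{\delta-1/p}\|\rho^{-\delta}\tilde u\|_{L_p(\cO)},
\]
which tends to zero in $L_p(\Omega_T)$. We test the equation with $\chi_\varepsilon\phi$ and let $\varepsilon\to0$, using \eqref{standing}. Almost everywhere on $\Omega_T$ we obtain
\[
\la\tilde u(t),\phi\ra=\la u_0,\phi\ra-k\int_0^t\la\tilde u(s),\phi\ra\,ds+\sum_\kappa\int_0^t\la g^\kappa(s),\phi\ra\,dw^\kappa_s .
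\]
This scalar equation has the unique solution $\la u(t),\phi\ra$. Since the eigenfunctions are complete, $\tilde u=u$.

\section{More general linear equations}\label{AppB}

Consider, with the initial and boundary conditions of \eqref{eq},
\begin{equation}\label{gen}
du=(Au+b\cdot\nabla u+b_0u)\,dt+\sum_\kappa(\sigma^\kappa\cdot\nabla u+\sigma_0^\kappa u+g^\kappa)\,dw^\kappa_t .
\end{equation}
We assume that the coefficients $b,b_0,\sigma,\sigma_0$ are predictable and bounded in $C^{r+1}(\overline\cO)$, uniformly in $(\omega,t)$. For $\sigma$ and $\sigma_0$ we use $\ell_2$-norms in $\kappa$. Let $\varsigma$ be the bound for $\sigma$.

\begin{thm}
Let $p,\alpha,\tau,q$ be as in Theorem \ref{main}{\rm(a)}. There is $\varsigma_0>0$, independent of $b,b_0,\sigma_0$, with the following property. If $\varsigma\le\varsigma_0$, then \eqref{gen} has a unique mild solution in $L_2(\Omega_T;L_2(\cO))$. It satisfies \eqref{est}, with a constant that also depends on the bounds for the coefficients.
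\end{thm}

\begin{proof}
Let $f$ be one of the coefficients and $l\in\{0,1\}$. Put $j=|\nu|$, $k=|\nu'|$ and $i=j\wedge k$. If $Q_\nu$ and $Q_{\nu'}$ meet, their Whitney cubes have comparable sizes. Then \eqref{cancel} with $L=2^{-i}$, after an integration by parts if $j<k$, gives
\[
|\la fD^l\Phi_{\nu'},\Phi_\nu\ra|\lesssim\|f\|_{C^{r+1}}\,2^{il}\,2^{-|j-k|(d/2+r)} .
\]
All other entries vanish. By Lemma \ref{block}, the resulting deterministic majorant is bounded from $b^\alpha_\tau$ to $b^{\alpha-l}_\tau$.

Let $\mathcal Tv$ be the sum of the deterministic convolution of $S$ with $b\cdot\nabla v+b_0v$ and the stochastic convolution of $S$ with $\sigma\cdot\nabla v+\sigma_0v$. Then \eqref{gen} reads $u=\bar u+\mathcal Tu$, where $\bar u$ solves \eqref{eq}. For $N>0$ we use the equivalent quasi-norm $\|e^{-Nt}v\|_{\Bo\alpha(\cO;L_q(\Omega_T))}$. The proof of \eqref{inner} applies with $e^{-Nt}K_k(t)$ in place of $K_k(t)$, where $\vartheta=1$. For the drift we use Young's inequality with the $L_1$-norm of this function. So $\mathcal T$ has norm at most
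\[
C\varsigma+C'\sup_{k\ge0}\Big(\|e^{-Nt}K_k\|_{L_1(0,T)}+2^{-k}\|e^{-Nt}K_k\|_{L_2(0,T)}\Big).
\]
Here $C$ does not depend on the coefficients or on $N$, and $C'$ does not depend on $N$. Since $K_k(t)\le t^{-1/2}$ and $2^{-k}K_k(t)\le t^{\varepsilon-1/2}$, the supremum tends to zero as $N\to\infty$. Hence $\mathcal T$ is a contraction for small $\varsigma$ and large $N$.

The pair $(\alpha,\tau)=(0,2)$ also satisfies \eqref{Rbeta}. With $q=2$ and Parseval's identity, the same argument shows that $\mathcal T$ is a contraction on $L_2(\Omega_T;L_2(\cO))$ with the weight $e^{-Nt}$. The unique solution is therefore $u=\sum_{n\ge0}\mathcal T^n\bar u$. By the $(\tau\wedge1)$-triangle inequality it satisfies \eqref{inner}, and Lemma \ref{compare} gives \eqref{est}.
\end{proof}

\end{document}
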